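\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}
\title{A two-point proof of the sphere covering inequality and its dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the sphere covering inequality, its dual, and the comparison
theorems of Gui, Hang and Moradifam behind them by integrating one pointwise
inequality over pairs of points. The argument treats both signs together. It
needs no rearrangement, no approximation by Morse functions and no
differential inequality for distribution functions. Its geometric input, the
Alexandrov--Bol inequality, is recovered by the same computation from the
isoperimetric inequality for plane curves.
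\end{abstract}

\maketitle

\section{Introduction}

A function $u$ on a planar domain satisfies
\[
\Delta u+e^{2u}\geq 0
\]
exactly when the metric $e^{2u}|dx|^{2}$ has curvature at most $1$. Area
estimates for such metrics underlie many uniqueness and symmetry theorems for
mean field equations, see \cite{B,CCL,S}. The sphere covering inequality is an
estimate of this kind for a pair of metrics. Gui and Moradifam \cite{GM}
discovered it and used it to settle a conjecture of Chang and Yang. Gui, Hang
and Moradifam \cite{GHM} then added a parameter $\lambda$ and found a dual
statement.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{GHM}}]\label{thm:plane}
Let $\Omega$ be a nonempty bounded open subset of a simply connected domain
$\Omega_{0}\subset\mathbb{R}^{2}$. Let $u_{1}\in C^{2}(\overline{\Omega_{0}})$
and $u_{2}\in C^{2}(\overline{\Omega})$ agree on $\partial\Omega$, with
\[
\Delta u_{1}+e^{2u_{1}}\geq 0\ \text{ in }\Omega_{0},\qquad
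\int_{\Omega_{0}}e^{2u_{1}}dx\leq 4\pi .
\]
Suppose that one of the following holds in $\Omega$:
\begin{itemize}
\item[(a)] $u_{2}>u_{1}$ and
$\Delta u_{2}+\lambda e^{2u_{2}}\geq\Delta u_{1}+e^{2u_{1}}$, where
$0<\lambda\leq1$;
\item[(b)] $u_{2}<u_{1}$ and
$\Delta u_{2}+\lambda e^{2u_{2}}\leq\Delta u_{1}+e^{2u_{1}}$, where
$\lambda=1$.
\end{itemize}
Then
\[
\int_{\Omega}\left(e^{2u_{1}}+e^{2u_{2}}\right)dx\geq\frac{4\pi}{\lambda}.
\]
\end{theorem}

The inequality of \cite{GM} is case (a) with $\lambda=1$, and case (b) is the
dual. Both come from comparison theorems on a surface $(M,g)$, which we merge
into one statement. We write $K$, $\mu$ and $s$ for the Gauss curvature, area
and length of $g$. A metric is either smooth or, on a planar domain, of the
form $e^{2u_{1}}|dx|^{2}$ with $u_{1}\in C^{2}$. We say that $u\in C(\Omega)$
\emph{vanishes at the boundary} if $\{x\in\Omega:|u(x)|\geq t\}$ is compact
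for every $t>0$. This holds whenever $u$ is continuous on a compact closure
$\overline{\Omega}$ and is zero on $\partial\Omega$.

\begin{theorem}[{\cite[Theorems 1.4 and 1.5]{GHM}}]\label{thm:main}
Suppose $(M,g)$ is simply connected, $K\leq1$ and $\mu(M)\leq4\pi$. Let
$\Omega\subsetneq M$ be nonempty and open, $\lambda\in\mathbb{R}$ and
$\varepsilon\in\{1,-1\}$. Let $u\in C^{2}(\Omega)$ vanish at the boundary and
satisfy
\begin{equation}\label{eq:hyp}
\varepsilon u>0,\qquad
\varepsilon\left(\Delta_{g}u+\lambda e^{2u}-1\right)\geq0
\qquad\text{in }\Omega .
\end{equation}
Then $A=\int_{\Omega}e^{2u}d\mu$ and $B=\mu(\Omega)$ satisfy
\begin{equation}\label{eq:main}
4\pi|A-B|\leq\varepsilon\left(\lambda A^{2}-B^{2}\right).
\end{equation}
If moreover $\varepsilon(\lambda-1)\leq0$, then $\lambda(A+B)\geq4\pi$.
\end{theorem}

Since $|A-B|=\varepsilon(A-B)$, inequality \eqref{eq:main} reads
$4\pi A-\lambda A^{2}\leq4\pi B-B^{2}$ for positive $u$, and the reverse for
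negative $u$. These are the forms given in \cite{GHM}.

Like the earlier proofs, ours uses the Alexandrov--Bol inequality
(\cite{Bol,B}, \cite[Lemma 4.2]{CCL}). Call a compact subsurface with $C^{1}$
boundary, connected or not, a \emph{region}. For $(M,g)$ as in
Theorem~\ref{thm:main}, every region $E\subsetneq M$ satisfies
\begin{equation}\label{eq:bol}
4\pi\mu(E)\leq\mu(E)^{2}+s(\partial E)^{2}.
\end{equation}

In \cite{GM}, and in the extensions \cite{BGJM,GM2}, the problem is made
radial by a rearrangement with respect to two measures and is then compared
with explicit solutions. The shortest proof we know of, and the closest to
ours, is that of \cite{GHM}, which adapts a method of Bandle \cite{B} and
Suzuki \cite{S}. There $u$ is first approximated by a Morse function. The
distribution functions $\alpha(t)=\int_{\{u>t\}}e^{2u}d\mu$ and
$\beta(t)=\mu(\{u>t\})$ are then differentiated, and a nonlinear differential
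inequality between them is transformed until it shows that
$4\pi(\alpha-e^{2t}\beta)-\lambda\alpha^{2}+e^{2t}\beta^{2}$ is monotone. A
parallel computation gives the dual.

We start instead from
\[
\lambda A^{2}-B^{2}=\iint_{\Omega\times\Omega}
\left(\lambda e^{2u(x)}e^{2u(y)}-1\right)d\mu(x)\,d\mu(y)
\]
and apply \eqref{eq:hyp} at whichever of the two points has the larger $|u|$.
This leaves two terms. They control the two terms on the right of
\eqref{eq:bol}, integrated over the level sets of $|e^{2u}-1|$, while the left
side of \eqref{eq:bol} integrates to $4\pi|A-B|$. No distribution function is
differentiated, so $u$ need not be approximated and there is no monotone
quantity to find. What we keep from \cite{B,S,GHM}, besides \eqref{eq:bol}, is
the classical estimate of the length of a level curve by the flux through it,
see \eqref{eq:length}. Symmetrizing a double integral is also an old device,
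familiar from Chebyshev's integral inequality.

Section~\ref{sec2} contains the proofs of both theorems, followed by two
examples. Section~\ref{sec3} carries the argument over to general
isoperimetric inequalities and, to make the paper self-contained, deduces
\eqref{eq:bol}.

\section{A two-point inequality on surfaces with curvature at most $1$}
\label{sec2}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $w=e^{2u}$ and $\varphi=|w-1|=\varepsilon(w-1)$. The sets
$E_{t}=\{\varphi\geq t\}$, $t>0$, are compact. By Sard's theorem for $C^{2}$
functions of two variables, almost every $t$ is a regular value of $\varphi$.

Multiplying \eqref{eq:hyp} at the point $y$ by $w(x)$ gives
\begin{equation}\label{eq:two}
\varepsilon\left(\lambda w(x)w(y)-1\right)\geq
\varphi(x)-\varepsilon w(x)\Delta_{g}u(y).
\end{equation}
We integrate this, first in $y$ and then in $x$, against the weight
\[
\chi(x,y)=\mathbf{1}_{\{\varphi(y)>\varphi(x)\}}
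+\mathbf{1}_{\{\varphi(y)\geq\varphi(x)\}} .
\]
The left side is symmetric and $\chi(x,y)+\chi(y,x)=2$, so it yields
$\varepsilon(\lambda A^{2}-B^{2})$. Again by symmetry, the first term on the
right yields
\begin{equation}\label{eq:area}
\iint_{\Omega\times\Omega}\min\{\varphi(x),\varphi(y)\}\,d\mu(x)\,d\mu(y)
=\int_{0}^{\infty}\mu(E_{t})^{2}\,dt .
\end{equation}
The $y$-integral of the second term is $F(\varphi(x))$, where
\[
F(t)=(1+\varepsilon t)\left(
\int_{\{\varphi>t\}}(-\varepsilon\Delta_{g}u)\,d\mu
+\int_{\{\varphi\geq t\}}(-\varepsilon\Delta_{g}u)\,d\mu\right).
\]
At a regular value both integrals equal $\int_{\partial E_{t}}|\nabla u|\,ds$
by the divergence theorem, so $F(t)=\int_{\partial E_{t}}|\nabla\varphi|\,ds$.
At any other $t>0$ they are nonnegative, being limits along regular values
from above and from below respectively. Thus $F\geq0$, and the coarea formula
and the Cauchy--Schwarz inequality give
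\begin{equation}\label{eq:length}
\int_{\Omega}F(\varphi)\,d\mu\geq\int_{0}^{\infty}
\left(\int_{\partial E_{t}}|\nabla\varphi|\,ds
\int_{\partial E_{t}}\frac{ds}{|\nabla\varphi|}\right)dt
\geq\int_{0}^{\infty}s(\partial E_{t})^{2}\,dt .
\end{equation}
Adding \eqref{eq:area} and \eqref{eq:length} and using \eqref{eq:bol}, we
obtain
\begin{align*}
\varepsilon\left(\lambda A^{2}-B^{2}\right)
&\geq\int_{0}^{\infty}\left(\mu(E_{t})^{2}+s(\partial E_{t})^{2}\right)dt\\
&\geq4\pi\int_{0}^{\infty}\mu(E_{t})\,dt
=4\pi\int_{\Omega}\varphi\,d\mu=4\pi|A-B| .
\end{align*}
If $\varepsilon(\lambda-1)\leq0$, the left side is at most
$\varepsilon\lambda(A^{2}-B^{2})=\lambda(A+B)|A-B|$, and we divide by
$|A-B|>0$.
\end{proof}

The passage to the plane is the change of background metric made in
\cite{GHM}.

\begin{proof}[Proof of Theorem \ref{thm:plane}]
On $M=\Omega_{0}$ the metric $g=e^{2u_{1}}|dx|^{2}$ has $K\leq1$ and area at
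most $4\pi$. The function $u=u_{2}-u_{1}$ vanishes at the boundary of
$\Omega$. Dividing the differential inequality by $e^{2u_{1}}$ gives
\eqref{eq:hyp}, with $\varepsilon=1$ in case (a) and $\varepsilon=-1$ in case
(b). The hypothesis $\Omega\neq M$ served above only to ensure $E_{t}\neq M$,
which is automatic here because $M$ is not compact. Hence
$\lambda(A+B)\geq4\pi$, with $A=\int_{\Omega}e^{2u_{2}}dx$ and
$B=\int_{\Omega}e^{2u_{1}}dx$.
\end{proof}

The two examples below concern the unit sphere $S^{2}\subset\mathbb{R}^{3}$
and are not used elsewhere.

\begin{example}
Let $e^{-u}=a-bx_{3}$ with $0<a-b<1<a+b$, and let $\lambda=a^{2}-b^{2}$. Then
$\Delta_{g}u+\lambda e^{2u}=1$, so $e^{2u}g$ is a round metric of curvature
$\lambda$. The cap $\Omega=\{\varepsilon u>0\}$ is a geodesic disc for both
metrics, with the same boundary length $L$. Therefore
$4\pi A-\lambda A^{2}=L^{2}=4\pi B-B^{2}$, and \eqref{eq:main} is an equality
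for either sign.
\end{example}

\begin{example}
Let $M=S^{2}$ and $\lambda=1$ in Theorem~\ref{thm:main}, and suppose
$\mu(\partial\Omega)=0$. In this special case one can dispense with
\eqref{eq:bol} too, and cover the complement of $\overline{\Omega}$ by a map
that does not increase the area of $e^{2u}g$. We use the contact set method of
Alexandrov, Bakelman and Pucci (see \cite{Ca,Br}), with the function
$c(x,y)=\log(1-x\cdot y)$ known from the reflector problem \cite{W}. Note that
$\Delta_{x}c=-1$ for $x\neq y$.

Put $G=\log|1-e^{-u}|$. For either sign, \eqref{eq:hyp} gives
\[
-\Delta_{g}G=\frac{-\Delta_{g}u}{e^{u}-1}+e^{u}|\nabla G|^{2}
\leq1+e^{u}\left(1+|\nabla G|^{2}\right).
\]
The map $y\mapsto p=-\nabla_{x}c(x,y)$ is the stereographic projection from
$x$, which stretches lengths by $(1+|p|^{2})/2$. So the equation
$\nabla_{x}c(x,T(x))=\nabla G(x)$ defines a $C^{1}$ map $T:\Omega\to S^{2}$.
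Set $H(x)=(\nabla_{x}^{2}c)(x,T(x))-\nabla^{2}G(x)$. Differentiating the
equation for $T$, we find on the set $C=\{H\geq0\}$ that
\[
|\det dT|=\frac{4\det H}{(1+|\nabla G|^{2})^{2}}
\leq\left(\frac{\operatorname{tr}H}{1+|\nabla G|^{2}}\right)^{2}
=\left(\frac{-1-\Delta_{g}G}{1+|\nabla G|^{2}}\right)^{2}\leq e^{2u}.
\]
For $y\notin\overline{\Omega}$ the function $G-c(\cdot,y)$ tends to $-\infty$
at $\partial\Omega$. At a maximum point $x$ we have $T(x)=y$ and $x\in C$.
Thus $T(C)\supset S^{2}\setminus\overline{\Omega}$, and the area formula gives
$A\geq4\pi-B$.
\end{example}

\section{The two-point inequality under general isoperimetric inequalities}
\label{sec3}

In the proof of Theorem~\ref{thm:main}, curvature and topology entered only
through \eqref{eq:bol}. The proof therefore applies in the following setting
from \cite{GHM}.

\begin{definition}
Let $0<\theta\leq1$ and $\kappa\in\mathbb{R}$. A surface satisfies the
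\emph{$(\theta,\kappa)$-isoperimetric inequality} if each of its regions $E$
satisfies
\begin{equation}\label{eq:iso}
4\pi\theta\mu(E)\leq\kappa\mu(E)^{2}+s(\partial E)^{2}.
\end{equation}
\end{definition}

\begin{theorem}[{\cite[Theorems 3.1 and 3.2]{GHM}}]\label{thm:general}
Let $(\Omega,g)$ be a surface of finite area, possibly disconnected, on which
\eqref{eq:iso} holds. Let $\lambda\in\mathbb{R}$, $\varepsilon\in\{1,-1\}$ and
$0\leq h\in L^{1}(\Omega)$. If $u\in C^{2}(\Omega)$ vanishes at the boundary
and
\[
\varepsilon u>0,\qquad
\varepsilon\left(\Delta_{g}u+\lambda e^{2u}-\kappa\right)\geq-h ,
\]
then, with $A$ and $B$ as before,
\[
4\pi\theta|A-B|\leq\varepsilon\left(\lambda A^{2}-\kappa B^{2}\right)
+2A\int_{\Omega}h\,d\mu .
\]
\end{theorem}

For the equation $-\Delta_{g}u+\kappa=\lambda e^{2u}+f$ considered in
\cite{GHM}, take $h=(\varepsilon f)^{+}$.

\begin{proof}
In place of \eqref{eq:two} we have
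\[
\varepsilon\left(\lambda w(x)w(y)-\kappa\right)+w(x)h(y)\geq
\kappa\varphi(x)-\varepsilon w(x)\Delta_{g}u(y).
\]
Integrate against $\chi$. Since $\chi\leq2$, the left side gives at most
$\varepsilon(\lambda A^{2}-\kappa B^{2})+2A\int_{\Omega}h\,d\mu$. By
\eqref{eq:area} and \eqref{eq:length}, which involve no geometric hypothesis,
and by \eqref{eq:iso}, the right side gives at least
\[
\int_{0}^{\infty}\left(\kappa\mu(E_{t})^{2}+s(\partial E_{t})^{2}\right)dt
\geq4\pi\theta|A-B| .\qedhere
\]
\end{proof}

Finally we prove the classical inequality \eqref{eq:bol}. The flat case goes
back to Carleman \cite{C}, and we obtain it by Hurwitz's argument. The
reduction of a disc to the flat case is that of \cite{B,S}, see also
\cite[Example 3.1]{GHM}. The extension to regions with holes is
\cite[Lemma 4.2]{CCL}; here it is a triangle inequality.

\begin{proposition}
If $(M,g)$ is simply connected, $K\leq1$ and $\mu(M)\leq4\pi$, then
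\eqref{eq:bol} holds for every region $E\subsetneq M$.
\end{proposition}

\begin{proof}
If $M$ is a sphere, delete a point outside $E$. By uniformization, which is
not needed for Theorem~\ref{thm:plane}, we may then take $M$ to be a simply
connected domain in $\mathbb{C}$ with $g=e^{2u_{1}}|dx|^{2}$.

Let $D\subset M$ be a region bounded by one Jordan curve, and let $v\in C(D)$
be the harmonic extension of $u_{1}|_{\partial D}$. In the interior of $D$
write $e^{v}=|\Psi'|$ with $\Psi$ holomorphic, and let $\mu_{0}$ and $s_{0}$
be area and length for $g_{0}=e^{2v}|dx|^{2}$. A closed plane curve of length
$\ell$ satisfies $|\oint\bar{z}\,dz|\leq\ell^{2}/(2\pi)$: parametrize by arc
length, subtract the mean of $z$, and apply the Cauchy--Schwarz and Wirtinger
inequalities. For a region $E'$ in the interior of $D$, we use this on the
image under $\Psi$ of each boundary curve and get
\[
4\pi\mu_{0}(E')=4\pi\int_{E'}|\Psi'|^{2}dx
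=2\pi\left|\int_{\partial E'}\overline{\Psi}\,d\Psi\right|
\leq s_{0}(\partial E')^{2}.
\]
So $g_{0}$ satisfies the $(1,0)$-isoperimetric inequality. Letting
$\partial E'$ tend to $\partial D$ in $C^{1}$ also gives
$4\pi\mu_{0}(D)\leq s(\partial D)^{2}$, because $v=u_{1}$ on $\partial D$.

The function $u=u_{1}-v$ is zero on $\partial D$ and satisfies
$\Delta_{g_{0}}u+e^{2u}\geq0$. Theorem~\ref{thm:general} on $(\{u>0\},g_{0})$,
with $\theta=\lambda=\varepsilon=1$, $\kappa=0$ and $h=0$, yields
\[
4\pi\left(\mu(D)-\mu_{0}(D)\right)
\leq4\pi\int_{\{u>0\}}\left(e^{2u}-1\right)d\mu_{0}
\leq\mu(\{u>0\})^{2}\leq\mu(D)^{2};
\]
this is trivial if $\{u>0\}$ is empty. Hence \eqref{eq:bol} holds for $D$.

Since $\mu(M)\leq4\pi$, the quadratic form
\[
Q(f)=4\pi\int_{M}f^{2}d\mu-\left(\int_{M}f\,d\mu\right)^{2}
\]
is nonnegative on $L^{2}(\mu)$, so $Q^{1/2}$ is a seminorm. The boundary
curves of $E$ enclose closed Jordan domains $D_{1},\dots,D_{n}$, which lie in
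$M$ by simple connectivity. Counting winding numbers gives
$\mathbf{1}_{E}=\sum_{j}\pm\mathbf{1}_{D_{j}}$ almost everywhere. Therefore
\[
Q(\mathbf{1}_{E})^{1/2}\leq\sum_{j}Q(\mathbf{1}_{D_{j}})^{1/2}
\leq\sum_{j}s(\partial D_{j})=s(\partial E),
\]
which is \eqref{eq:bol}.
\end{proof}

\end{document}
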